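\documentclass{amsart}

\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{factA}{Fact A}
\newtheorem*{factB}{Fact B}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tp}{\operatorname{top}}

\title{Binary search trees and speed limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An offline binary search tree is $t$-speed-limited if rotations make up at most a fraction $1/t$ of its cost. We construct a deterministic online tree on $n$ keys that is $O(1)$-competitive with all such trees when $t\geq \log\log n\,(\log\log\log n)^2$; this was open even for $t=\log n$. We also turn any $c$-competitive online tree into a randomized one that is $O(1)$-competitive at the speed limit $c\log c\,(\log\log c)^2$.
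\end{abstract}

\maketitle

\section{Introduction}

Sleator and Tarjan \cite{ST} conjectured that splay trees serve every sequence of searches within a constant factor of the best binary search tree that knows the sequence in advance. No online tree is known to have this property, called dynamic optimality. On $n$ keys, the best published competitive ratio is $O(\log\log n)$, first obtained by Tango trees \cite{Tango} and recently by the greedy algorithm \cite{Lewenstein}. For splay trees it is $O(\log\log n\,(\log\log\log n)^2)$, by \cite{Chmel}. Against trees that never rotate, on the other hand, a constant ratio has been known since \cite{ST}.

Bender, Farach-Colton and Kuszmaul \cite{BFK} proposed to interpolate between these two situations by rationing the restructuring that the offline tree may do. They worked in external memory, and left the case of internal-memory search trees as an open problem. Iacono \cite{Iacono} showed that a constant ration is as hard to compete with as no ration at all. He left open whether some online tree is $O(1)$-competitive with the trees that spend, say, a fraction $1/\log n$ of their cost on rotations.

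This paper answers that question affirmatively, for a much milder ration (Theorem~\ref{thm:explicit}). Behind the answer is a general principle (Theorem~\ref{thm:converse}): the factor lost by any competitive online tree can be moved, almost unchanged, onto the \emph{rotations} of the offline tree, while its \emph{searches} are matched up to a constant.

\subsection{Executions and schedules}
The keys are $1,\dots,n$, with $n\geq 2$, and $X=(x_1,\dots,x_m)$ is a sequence of keys. We use the standard model, as stated in \cite{Iacono}. An \emph{execution} of $X$ starts from a binary search tree and accesses the $x_i$ in order. For each access a pointer starts at the root and must visit $x_i$. It may move to a child or to the parent, or rotate its node with the parent. The access costs $1$ plus the number of these operations.

The least cost of an execution is $\OPT(X)$. An online algorithm is \emph{$c$-competitive} if its cost is always at most $c\,\OPT(X)+f(n)$, for some function $f$. Competitiveness with a restricted class of executions is defined in the same way. For a randomized algorithm, $X$ is fixed in advance and we take the expected cost.

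A \emph{top set} of a tree is a connected set of nodes containing the root. The following facts are classical; see \cite{geometry, Iacono} for the first and \cite{CW} for the second.

\begin{factA}
(1) The nodes visited during an access form a top set of the tree in which the access starts. Conversely, any top set $U$ can be visited, and rearranged into any search tree on $U$, in $O(|U|)$ operations.

(2) Two search trees on the same $j\geq 1$ keys are at most $2(j-1)$ rotations apart.
\end{factA}

It is convenient to count searches and rotations separately.

\begin{definition*}
A \emph{schedule} for $X$ is an initial search tree together with a sequence of rotations, performed anywhere in the tree between the accesses. Its \emph{search cost} is $\sum_i(1+d_i)$, where $d_i$ is the depth of $x_i$ at the time of the $i$-th access. A schedule is \emph{online} if it is produced without knowledge of future accesses.
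\end{definition*}

By Fact~A, an execution of cost $C$ gives a schedule with the same rotations and with search cost at most $C$: perform the rotations of each access just after it.

\subsection{Speed limits}
\begin{definition*}
An execution of cost $C$ is \emph{$t$-speed-limited} if it makes at most $C/t$ rotations.
\end{definition*}
Thus $t=1$ imposes nothing, and $t=\infty$ gives static trees. Write $\lg x:=\max\{1,\lceil\log_2x\rceil\}$. Our first result is the following.

\begin{theorem}\label{thm:explicit}
Let $K=\lg\lg n\,(\lg\lg\lg n)^2$. There is a deterministic online algorithm whose cost on any sequence $X$, from any initial tree, is
\begin{equation}\label{eq:main}
O\big(S+K(R+n)\big)
\end{equation}
for every schedule for $X$ with search cost $S$ and $R$ rotations. In particular, for all $t\geq 1$ at once, it is $O(1+K/t)$-competitive with the $t$-speed-limited executions.
\end{theorem}

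Constant ratios were previously known against other restricted opponents, such as dynamically balanced trees \cite{Georgakopoulos} and weight-balanced trees \cite{IP}. They were also known when the online tree rotates for free \cite{BCK}. In Theorem~\ref{thm:explicit} the offline tree may take any shape, and the online tree pays for all its operations.

\subsection{Competitive ratios, and the main result}
Iacono calls \emph{$t$-tortoise} an execution that makes at most one rotation in any $t$ consecutive accesses, and only within distance $3$ of the root. Up to a single rotation, a $t$-tortoise is $t$-speed-limited. He proved \cite[Theorem~1]{Iacono}:

\begin{factB}
If some online algorithm is $\gamma$-competitive with the $t$-tortoises, then some online algorithm is $O(\gamma t)$-competitive.
\end{factB}

Our main result goes in the opposite direction.

\begin{theorem}\label{thm:converse}
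Let $c=c(n)$ be a positive integer. Suppose that some online algorithm, possibly randomized, has cost at most $c\,\OPT(X)+f(n)$ on every $X$. Put $K=c\,\lg c\,(\lg\lg c)^2$. Then there is a randomized online algorithm whose expected cost on any $X$ is
$$O\big(S+K(R+n+f(n))\big)$$
for every schedule for $X$ with search cost $S$ and $R$ rotations. In particular it is $O(1)$-competitive with the $K$-speed-limited executions.
\end{theorem}

An algorithm obeying such a bound is $O(K)$-competitive, as one sees by taking an optimal execution. So for randomized algorithms, the best competitive ratio $c$ and the least price $K$ that has to be put on an offline rotation agree up to the factor $\lg c\,(\lg\lg c)^2$.

Both theorems come from a single construction. It takes an online schedule, which we call the \emph{guide}, and shortens its searches by a prescribed factor $L$, down to the search cost of the offline tree. For positive integers $L$ define
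$$\theta_1(L):=L,\qquad \theta_{k+1}(L):=\lg L\cdot\theta_k(\lg L),$$
so that $\theta_2(L)=(\lg L)^2$ and $\theta_3(L)=\lg L\,(\lg\lg L)^2$.

\begin{theorem}\label{thm:guide}
For all integers $k,L\geq 1$ there is a deterministic online algorithm with the following property. Suppose it is given a guide for $X$ with search cost $D$ and $M$ rotations. Then its cost, from any initial tree, is
\begin{equation}\label{eq:guide}
O\big(S+D/L+\theta_k(L)(R+M+n)\big)
\end{equation}
for every schedule for $X$ with search cost $S$ and $R$ rotations. The implied constant depends only on $k$.
\end{theorem}

The construction stores paths of the guide in auxiliary trees, as link-cut trees \cite{linkcut} and Tango trees \cite{Tango} do. Its analysis rests on the observation behind Wilber's first lower bound \cite{Wilber}. What differs here is that the paths have bounded length, that they are rerouted only after repeated failures, and that the guide may move. The last point allows the construction to be iterated.

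\subsection*{Notation}
Roots have depth $0$. The schedule we compare against is fixed throughout. Its current tree is $Y$, its search cost is $S\geq m$, and it makes $R$ rotations. No algorithm below depends on it. We abbreviate $E:=R+M+n$.

\subsection{Plan of the paper}
Section~\ref{sec:schedules} reduces the problem to one about trees whose nodes are intervals of keys. Section~\ref{sec:induced} describes how $Y$ looks from a path of such a tree. In Section~\ref{sec:preferences} we cut the guide into paths, in such a way that searches meet few paths and the paths seldom change. We prove Theorem~\ref{thm:guide} in Section~\ref{sec:guide}, and deduce Theorems~\ref{thm:explicit} and~\ref{thm:converse} in Section~\ref{sec:main}.

\section{Schedules and leaf trees}\label{sec:schedules}

It is well known that allowing rotations away from the search path changes costs only by a constant factor. We need this for online schedules too, so we include a proof.

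\begin{proposition}\label{prop:lazy}
A schedule with search cost $s$ and $r$ rotations can be converted into an execution of cost $O(s+r)$ with the same initial tree. The conversion is online.
\end{proposition}
\begin{proof}
The execution lags behind the schedule, and keeps a list of pending rotations leading from its own tree to the tree of the schedule. A rotation is recorded as the pair of keys it involves.

Suppose $x$ is accessed, and has depth $d$ in the tree of the schedule. Let $U$ consist of $x$ and its ancestors in that tree. Read the list backwards, undoing its rotations one by one. When the rotation being read involves a key of $U$, call it \emph{urgent} and put both its keys into $U$.

The set $U$ remains a top set. Indeed an urgent rotation adds to $U$ at most one node, which is a child of a node of $U$, and then acts inside $U$. Any other rotation acts inside one of the subtrees hanging from $U$. It therefore commutes with the urgent rotations that come after it in the list, since their keys are all in $U$ at that point. By induction, the list can be reordered so that the urgent rotations come first.

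Say there are $q$ urgent rotations. At the end of the reading, $U$ is a top set of the tree of the execution, contains $x$, and has at most $1+d+q$ elements. By Fact~A we can access $x$ and carry out the urgent rotations at cost $O(1+d+q)$. They then leave the list, so each rotation is counted once.
\end{proof}

\begin{definition}
A \emph{leaf tree} is a binary tree in which every internal node has two children, and whose leaves are $1,\dots,n$ from left to right. We identify each node with the interval formed by the leaves below it. \emph{Leaf schedules} and their search costs are defined like schedules, using the depth of the leaf $x_i$.
\end{definition}

\begin{proposition}\label{prop:leaf}
(1) If a leaf tree has $j$ nodes that another leaf tree lacks, then the two are at most $2j$ rotations apart.

(2) Schedules and leaf schedules can be converted into one another online. The search cost and the number of rotations are each multiplied by at most a constant.
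\end{proposition}
\begin{proof}
(1) Let $I$ be an internal node of both trees. The maximal common nodes strictly inside $I$ partition it, say into $i+1$ intervals. In either tree, the part between $I$ and these intervals has $i$ internal nodes, of which $i-1$ are not common. Fact~A transforms this part in $2(i-1)$ rotations. Now sum over $I$.

(2) Given a search tree, let $I_y$ be the set of keys in the subtree of $y$. The intervals $I_y$, $I_y\cap[1,y]$ and $\{y\}$, for all $y$, are the nodes of a leaf tree. A key of depth $d$ becomes a leaf of depth at most $2d+2$. A rotation changes $I_y$ for only two keys $y$, so by (1) it becomes at most $8$ rotations.

Given a leaf tree, store the key $y<n$ in the lowest common ancestor of the leaves $y$ and $y+1$. Delete the leaves, and put the key $n$ above the root. This is a search tree in which the key $y$ is no deeper than the leaf $y$ was, and rotations become rotations.
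\end{proof}

By Fact~A, a change of initial tree takes at most $2n$ rotations. To prove Theorem~\ref{thm:guide}, we may therefore assume that the guide is a leaf schedule, and it suffices to produce an online leaf schedule whose search cost and number of rotations are bounded by \eqref{eq:guide}.

\section{The trees induced on segments}\label{sec:induced}

In this section $P$ is a fixed leaf tree.

\begin{definition}
A \emph{segment} of $P$ is a nonempty descending path $\sigma$ of internal nodes. Its \emph{exits} are the children of its nodes that do not lie on $\sigma$. A \emph{segmentation} is a partition of the internal nodes of $P$ into segments. A key $x$ \emph{meets} $\sigma$ if it belongs to the highest node of $\sigma$.
\end{definition}

A segment with $s$ nodes has $s+1$ exits. They are intervals which partition its highest node, so they are ordered from left to right.

For an interval $I$ of keys, let $\tp(I)$ be the lowest common ancestor of $I$ in the search tree $Y$. It belongs to $I$. For a segment $\sigma$, we define a search tree $Y_\sigma$ whose nodes are the exits of $\sigma$. Its root is the exit that contains $\tp(I)$, where $I$ is the union of all the exits. Its two subtrees are defined in the same way from the exits to the left and to the right of the root. If $x$ meets $\sigma$, let $d_\sigma(x)$ be the depth in $Y_\sigma$ of the exit containing $x$.

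\begin{proposition}\label{prop:induced}
Fix a segmentation of $P$.
\begin{enumerate}
\item The sum of $d_\sigma(x)$ over the segments met by $x$ is at most the depth of $x$ in~$Y$.
\item A rotation of $Y$ changes $Y_\sigma$ for at most one segment $\sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $e$ be the exit of $\sigma$ containing $x$, and let $e'$ be a proper ancestor of $e$ in $Y_\sigma$. By construction, $e'$ contains $\tp(J)$ for an interval $J\supset e$. So $e'$ contains a proper ancestor of $x$ in $Y$. Hence $x$ has at least $d_\sigma(x)$ proper ancestors in $v\smallsetminus e$, where $v$ is the highest node of $\sigma$. These sets $v\smallsetminus e$ are pairwise disjoint, because $e$ is the highest node of the next segment met by $x$, if there is one.

(2) List the keys in any order in which $Y$-ancestors precede their descendants. Then $\tp(I)$ is the first key of $I$ in the list. So $Y_\sigma$ depends only on the order in which the exits of $\sigma$ make their first appearance.

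Suppose $y$ is rotated above its parent $z$. Choose the list that starts with the path from the root to $z$, continues with $y$, and ends with the other keys by increasing depth. The rotation can only add $y$ or $z$ to a set of ancestors, or remove them from it. Exchanging the adjacent entries $z$ and $y$ thus gives a valid list for the new tree. This exchange can affect $Y_\sigma$ only if $y$ and $z$ lie in two different exits of $\sigma$. In that case $\sigma$ contains the lowest common ancestor of the leaves $y$ and $z$ in $P$.
\end{proof}

\begin{remark}\label{rem:heavy}
For an internal node $v$ of $P$, call \emph{heavy} the child that contains $\tp(v)$, and \emph{light} the other one. Apply Proposition~\ref{prop:induced} to the segmentation into single nodes. We find that the number of light nodes on the path to the leaf $x$ is at most the depth of $x$ in $Y$, and that a rotation of $Y$ changes the heavy child of at most one node. This is a form of Wilber's argument \cite{Wilber}.
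\end{remark}

\section{Maintaining a segmentation}\label{sec:preferences}

From now on $P$ is the current tree of the guide, a leaf schedule with search cost $D$ and $M$ rotations. Fix integers $L,\tau\geq 1$. We maintain a segmentation of $P$ online, by the following rules.

\subsection{The rules}
Every internal node $v$ has a \emph{preferred} child and a counter $z(v)$. Initially the preferences are arbitrary and the counters are $0$. Suppose the path to an accessed leaf passes through $v$. If it continues to the preferred child, decrease $z(v)$ by $1$, unless it is already $0$. Otherwise we say that a \emph{miss} occurs, and increase $z(v)$ by $1$. When $z(v)$ reaches $\tau$, we \emph{switch} the preference of $v$ once the access is over, and reset $z(v)$ to $0$.

Segments always follow preferred children and have at most $L$ nodes. They start as single nodes, and are modified by three kinds of \emph{updates}.
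\begin{itemize}
\item A \emph{cut} divides a segment into an upper and a lower part. Before switching a node, we cut its segment just below it if necessary.
\item A \emph{rotation} of the guide is preceded by at most four cuts, which make its two nodes into segments by themselves. After the rotation, the two nodes in their place are again segments by themselves. They receive arbitrary preferences and zero counters.
\item A \emph{merge} joins a segment $\sigma$ to the segment that starts at the preferred child of the lowest node of $\sigma$. It is allowed when the result has at most $L$ nodes. Before each access, we merge until no merge is allowed.
\end{itemize}
Segments not involved in an update keep their exits.

\subsection{The two counts}
\begin{proposition}\label{prop:counts}
Let $N$ be the sum, over all accesses, of the number of segments met by the accessed key. Let $Q$ be the total number of updates. Then
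$$N=O(S+D/L+\tau E)\qquad\text{and}\qquad Q=O(S/\tau+E).$$
\end{proposition}
\begin{proof}
We first bound the total number $\mu$ of misses. Give each internal node the potential
$$\varphi(v):=\begin{cases} z(v)&\text{if the preferred child of $v$ is heavy,}\\ \tau-z(v)&\text{if it is light.}\end{cases}$$
Then $0\leq\varphi(v)\leq\tau$. A switch exchanges the two cases while taking $z(v)$ from $\tau$ to $0$, so it leaves $\varphi(v)$ unchanged.

Consider an access passing through $v$. If it continues to the heavy child and that child is preferred, there is no miss and $\varphi(v)$ does not increase. If it continues to the heavy child and that child is not preferred, there is one miss and $\varphi(v)$ drops by~$1$. If it continues to the light child, there is at most one miss and $\varphi(v)$ grows by at most~$1$. By Remark~\ref{rem:heavy}, this last case arises at most $S$ times in all.

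By the same remark, a rotation of $Y$ raises $\sum_v\varphi(v)$ by at most $\tau$. A rotation of $P$ raises it by at most $2\tau$, and its initial value is at most $\tau n$. Therefore
\begin{equation}\label{eq:misses}
\mu\leq 2S+\tau(R+2M+n).
\end{equation}

Each switch uses up at least $\tau$ misses, so there are at most $\mu/\tau+4M$ cuts. A cut raises the number of segments by one and a merge lowers it by one, so merges outnumber cuts by at most $n$. With \eqref{eq:misses}, this gives the bound on $Q$.

Now consider one access, to a leaf of depth $d$, with $j$ misses. The misses divide the $d$ internal nodes of its path into at most $j+1$ stretches. Each stretch starts at the highest node of a segment and follows preferred children. Suppose a stretch has $a$ nodes and intersects $q$ segments. It contains the first $q-1$ of them entirely. Any two consecutive ones have more than $L$ nodes together, as they have not been merged. Hence $\lfloor (q-1)/2\rfloor\leq a/L$, and $q\leq 2+2a/L$. Summing over all stretches and all accesses, we obtain $N\leq 2(m+\mu)+2D/L$. We conclude by \eqref{eq:misses}.
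\end{proof}

\section{Proof of Theorem~\ref{thm:guide}}\label{sec:guide}

Suppose that each segment $\sigma$ carries an \emph{auxiliary tree} $T_\sigma$. By this we mean a binary tree whose internal nodes have two children and whose leaves are the exits of $\sigma$, in order. Replacing every segment of $P$ by its auxiliary tree gives a leaf tree $P'$. The depth of the leaf $x$ in $P'$ is the sum, over the segments $\sigma$ met by $x$, of the depth in $T_\sigma$ of the exit containing $x$.

A segment with one node has only one possible auxiliary tree. So $P'=P$ at the start, and a rotation of the guide is a single rotation of $P'$ once the preparatory cuts are made. We proceed by induction on $k$, using different auxiliary trees for the base case and for the induction step.

\subsection{Splayed auxiliary trees: the case $k=1$}
We recall the access lemma of Sleator and Tarjan \cite[Lemma~1]{ST}. Give positive weights to the nodes of a search tree, let $W(u)$ be the total weight of the subtree of $u$, and put $\Phi:=\sum_u\log_2W(u)$. When $u$ is splayed, the number of rotations plus the change in $\Phi$ is at most $3\log_2\big(W(\mathrm{root})/W(u)\big)+1$.

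Take $\tau=L$. The life of a segment $\sigma$ is divided into \emph{epochs}. At the start of an epoch, $T_\sigma$ is rebuilt with minimum height. When an accessed key meets $\sigma$, the \emph{charge} of this access to the epoch is the depth in $T_\sigma$ of its exit. We then splay the parent of that exit among the internal nodes of $T_\sigma$, which takes one rotation fewer than the charge. The epoch is \emph{complete}, and the next one begins, as soon as its total charge reaches $18L$. No epoch is charged more than $19L$.

\begin{proposition}\label{prop:epoch}
If $Y_\sigma$ does not change during a complete epoch, then the total charge of the epoch is at most $\sum(12\,d_\sigma(x)+18)$. The sum is over the accesses of the epoch that meet $\sigma$.
\end{proposition}
\begin{proof}
Let $\sigma$ have $s\leq L$ nodes, and let $\delta_0,\dots,\delta_s$ be the depths in $Y_\sigma$ of its exits, from left to right. For $1\leq i\leq s$, give the weight
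$$4^{-\delta_{i-1}}+4^{-\delta_i}+1/s$$
to the internal node of $T_\sigma$ that separates exit $i-1$ from exit $i$. At most $2^j$ exits have depth $j$, so $\sum_i4^{-\delta_i}\leq 2$ and the total weight is at most $5$. The parent of an exit separates it from one of its neighbors. By the access lemma, the charge of an access to $x$ plus the change in $\Phi$ is therefore at most
$$3\log_2\big(5\cdot 4^{d_\sigma(x)}\big)+2\leq 6\,d_\sigma(x)+9.$$

The quantity $\Psi:=\sum_u\log_2(sW(u))$ differs from $\Phi$ by a constant and is never negative. At the start of the epoch, the internal nodes have depths $0,\dots,h$, where $h=\lfloor\log_2s\rfloor$. Those of depth $j$ have disjoint subtrees, and their number $n_j$ is at most $2^j$. By concavity they contribute at most $n_j\log_2(5s/n_j)$ to $\Psi$, and this expression increases with $n_j$ on $(0,s]$. So at the start of the epoch
$$\Psi\leq\sum_{j=0}^h2^j\,(\log_210+h-j)\leq 2^h(2\log_210+2)\leq 9L.$$
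The total charge is thus at most $9L+\sum(6\,d_\sigma(x)+9)$. In a complete epoch, the term $9L$ is at most half of the total charge.
\end{proof}

By Proposition~\ref{prop:induced}.(1), the epochs covered by Proposition~\ref{prop:epoch} have total charge at most $12S+18N$. By Proposition~\ref{prop:induced}.(2), there are at most $R$ epochs during which $Y_\sigma$ changes. Only the last epoch of a segment can be incomplete, and at most $n+2Q$ segments ever exist. So all the charges add up to
\begin{equation}\label{eq:charges}
O\big(S+N+L(R+Q+n)\big).
\end{equation}
This bounds the search cost of $P'$ and the rotations made by splaying. Each rebuilding takes $O(L)$ rotations, by Proposition~\ref{prop:leaf}.(1), and follows either a complete epoch or an update. So \eqref{eq:charges} bounds these rotations as well.

By Proposition~\ref{prop:counts} with $\tau=L$, the bound \eqref{eq:charges} is $O(S+D/L+LE)$. This is \eqref{eq:guide} for $k=1$.

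\subsection{Balanced auxiliary trees: from $k$ to $k+1$}
Assume the result for $k$, for all guides and all values of the parameter. Given $L$, set
$$\ell:=\lg L,\qquad \tau:=\theta_{k+1}(L)=\ell\,\theta_k(\ell).$$
This time the auxiliary trees are AVL trees, with the exits as external nodes, and accesses leave them alone. They have height $O(\ell)$. They can be split between two consecutive leaves, or concatenated, in such a way that all but $O(\ell)$ nodes keep their subtrees \cite[Section~6.2.3]{Knuth}.

When a segment is cut, the exits of its lower part form a consecutive range of its exits. In the upper part this range is replaced by a single exit, its union. So a cut takes a bounded number of splits and concatenations, and so does a merge, which is the reverse operation. By Proposition~\ref{prop:leaf}.(1), every update is realized by $O(\ell)$ rotations of $P'$.

The trees $P'$ thus form an online leaf schedule, with search cost $D'=O(\ell N)$ and $M'=O(\ell Q)$ rotations. We use it as a guide, and apply the induction hypothesis with the parameter $\ell$. The resulting cost is
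$$O\big(S+D'/\ell+\theta_k(\ell)(R+M'+n)\big)=O\big(S+N+\tau(R+Q+n)\big).$$
By Proposition~\ref{prop:counts} this is $O(S+D/L+\tau E)$, which is \eqref{eq:guide} for $k+1$. This completes the proof of Theorem~\ref{thm:guide}.

\section{Proofs of Theorems~\ref{thm:explicit} and~\ref{thm:converse}}\label{sec:main}

It remains to choose the guides.

\subsection{A static guide}
Let the guide be a balanced search tree that never rotates. Then $M=0$ and $D\leq 2m\lg n\leq 2S\lg n$. Theorem~\ref{thm:guide} with $k=3$ and $L=\lg n$ gives the cost
$$O\big(S+\theta_3(\lg n)(R+n)\big),$$
which is \eqref{eq:main}. A $t$-speed-limited execution of cost $C$ gives a schedule with $S\leq C$ and $R\leq C/t$. Against it, we pay $O\big((1+K/t)\,C+Kn\big)$. This proves Theorem~\ref{thm:explicit}.

\subsection{A sampled guide}
Let $\mathcal A$ be the algorithm given in Theorem~\ref{thm:converse}, and note that $K=c\,\theta_3(c)$. We pass each access on to $\mathcal A$ independently with probability $1/K$. (Restructuring on only a random fraction of the accesses was proposed for splay trees in \cite{Furer, AK}.) The guide is the tree of $\mathcal A$. If $x_i$ is passed on, the guide makes the corresponding rotations of $\mathcal A$ just after the $i$-th access. Otherwise it does nothing.

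Let $X'$ be the subsequence passed on, and $C'$ the cost of $\mathcal A$ on $X'$. The offline schedule is also a schedule for $X'$, with $R$ rotations and expected search cost $S/K$. Proposition~\ref{prop:lazy} gives $\mathbb E[\OPT(X')]=O(S/K+R)$. Since $X'$ is independent of any random choices made by $\mathcal A$,
\begin{equation}\label{eq:sample}
\mathbb E[C']=O\big(c\,(S/K+R)+f(n)\big).
\end{equation}

Clearly $M\leq C'$. Let $d_i$ be the depth of $x_i$ in the guide at the $i$-th access. If $x_i$ is passed on, then $\mathcal A$ pays at least $1+d_i$ for it, by Fact~A. The decision to pass on $x_i$ is independent of $d_i$. Therefore
$$\mathbb E[D]=\sum_i\mathbb E[1+d_i]\leq K\,\mathbb E[C'].$$

Apply Theorem~\ref{thm:guide} with $k=3$ and $L=c$. It holds for every outcome of the random choices, so we may take expectations. Both $\mathbb E[D]/c$ and $\theta_3(c)\,\mathbb E[M]$ are at most $(K/c)\,\mathbb E[C']$. The expected cost is thus
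$$O\big(S+(K/c)(\mathbb E[C']+R+n)\big),$$
which by \eqref{eq:sample} is $O\big(S+K(R+n+f(n))\big)$. This proves Theorem~\ref{thm:converse}.

\begin{remark}
Any fixed $k$ can be used in place of $3$, at the price of a larger constant. For instance, $k=4$ gives $K=\lg\lg n\cdot\lg\lg\lg n\cdot(\lg\lg\lg\lg n)^2$ in Theorem~\ref{thm:explicit}.
\end{remark}

\begin{remark}
As in the model of \cite{Iacono}, only operations on the tree are charged. The guide, the counters and the pending rotations are kept in separate memory. Our results do not prove dynamic optimality, which is the case $K=O(1)$. We also leave open whether splay trees satisfy \eqref{eq:main}, and whether the randomness or the logarithmic factors in Theorem~\ref{thm:converse} can be removed.
\end{remark}

\end{document}
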